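\documentclass[preprint]{elsarticle}
\usepackage[top=2cm,bottom=3cm,left=3cm,right=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\run}[2]{\langle #1,#2\rangle}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\begin{frontmatter}
\title{Interval edge-colorings of graphs of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In an \textit{interval $t$-coloring} of a graph, the edges receive the colors $1,\ldots,t$, each color occurs, and the colors at any vertex are distinct and consecutive. Let $M(N)$ be the largest $t$ for which some graph on $N$ vertices has such a coloring. Khachatrian and Petrosyan bounded the largest $t$ for complete graphs. Lin recently proved an explicit upper bound $M(N)\le W^*(N)=2N-\log_2N+O(1)$ and showed that $K_N$ attains it for even $N$. For odd $N$ he left the two possibilities $W^*(N)$ and $W^*(N)-1$, and decided between them for $O(\log X)$ orders up to $X$.

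We prove that $M(N)=W^*(N)$ for all large odd $N$, except in windows of length $O(j)$ just below the numbers $3\cdot2^j$. We also prove that $M(N)=W^*(N)-1$ for all odd $N$ in windows of length $\Omega(j)$ at the same places. Hence the number of orders $N\le X$ at which Lin's bound is not attained is $\Theta(\log^2X)$.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Graphs are finite and simple, while multigraphs may have loops and parallel edges. Unless stated otherwise, $[a,b]$ and $(a,b]$ are intervals of integers. We write $u_+=\max\{u,0\}$, and $\one_P$ is $1$ if the statement $P$ holds and $0$ otherwise.

An \textit{interval $t$-coloring} of a graph $G$ is a proper edge-coloring onto $[1,t]$ in which the colors at each vertex are consecutive. If $G$ has such a coloring, the largest possible $t$ is denoted by $W(G)$. The maximum of $W(G)$ over all such graphs on $N$ vertices is denoted by $M(N)$.

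These colorings go back to Asratian and Kamalian \cite{AK}. Kamalian \cite{Kamalian} proved that $M(N)\le 2N-3$, and Giaro, Kubale and Ma\l afiejski \cite{GKM} lowered this to $2N-4$ for $N\ge3$. Petrosyan \cite{Petrosyan} used complete graphs to show that the coefficient $2$ is correct. A complete graph has an interval coloring only if its order is even, and for that case Khachatrian and Petrosyan \cite{KP} obtained the following bounds.

\begin{theorem}\label{tKP}
If $n\ge9$, then $\lfloor 3.5n\rfloor-3\le W(K_{2n})\le 4n-7$.
\end{theorem}

For $N\ge2$ and $q=\lceil\log_2N\rceil$, put
\[
D(N)=q+\one_{3\cdot2^{q-2}<N<2^q},\qquad W^*(N)=2N-2-D(N).
\]
Lin \cite{Lin} closed the gap in Theorem \ref{tKP} and extended the upper bound to all graphs.

\begin{theorem}\label{tLin}
If $N$ is even, then $M(N)=W(K_N)=W^*(N)$. If $N\ge3$ is odd, then $W^*(N)-1\le M(N)\le W^*(N)$.
\end{theorem}

He also showed that $M(N)=W^*(N)$ for $N=2^j+1$ and $N=3\cdot2^j+1$, and that $M(11)=W^*(11)-1$. The other odd orders remained open. We decide almost all of them.

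\begin{theorem}\label{tMain}
There are absolute constants $C$ and $j_0$ such that, for all $j\ge j_0$ and all odd $N$ with $2^{j+1}<N<2^{j+2}$,
\[
M(N)=\begin{cases}
W^*(N), & \text{if } N<3\cdot2^j-Cj \text{ or } N>3\cdot 2^j,\\
W^*(N)-1, & \text{if } 3\cdot2^j-j/200\le N<3\cdot2^j.
\end{cases}
\]
\end{theorem}

The colorings we construct resemble optimal colorings of $K_{2n}$, with one vertex replaced by two vertices whose colors follow one another. A pendant vertex adds one color. This replacement adds two.

Several ingredients come from earlier work. From \cite{KP} we take the description of colorings by matchings on initial and final segments of vertex pairs, and the division of $K_{2n}$ into $K_2\square K_n$ and $K_2\times K_n$. From \cite{Lin} we take the contraction of pairs, a case of the amalgamation method \cite{Hilton}, and the idea of realizing dyadic multiplicities by scanning the vertices. Our scan is different from Lin's and is proved in full. Our upper bound is a stability version of his potential argument, combined with a degree count of the kind he used for $N=11$.

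Section 2 reduces the construction to packing transversals in an array and gives two packing lemmas. Sections 3 and 4 prove the two cases of Theorem \ref{tMain}. Section 5 lists the resulting exact values and the orders that remain open.

\section{From interval colorings to arrays}

Fix integers $n>m\ge2$. Our \textit{array} has rows $w,w',2,3,\ldots,n$, columns $1,2,\ldots,n$, and two layers. Layer $A$ has one cell $(x,y)$ for every row $x$ and column $y$. Layer $B$ has a second copy of every cell except $(w,1)$, $(w',1)$ and the cells $(x,x)$. To \textit{reverse} a cell $(x,y)$ with $x,y\in[2,n]$ is to move it to row $y$ and column $x$.

A \textit{transversal} of a set of rows and a set of columns is a set of cells that meets each of them once and meets no other row or column. We use three types of transversals of \textit{size} $t$:
\begin{itemize}
\item \textit{early}, for $t\le m$: rows $\{w\}\cup[2,t]$ and columns $[1,t]$;
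\item \textit{late}, for $m\le t\le n$: rows $\{w'\}\cup[2,t]$ and columns $[1,t]$;
\item \textit{right}, for $t<n$: rows and columns $(n-t,n]$.
\end{itemize}

\begin{lemma}\label{lReduction}
If, after some cells are reversed, the array contains $s$ pairwise disjoint transversals of these types, then $M(2n+1)\ge s$.
\end{lemma}
\begin{proof}
Regard column $1$ as a vertex $z$, the rows $w,w'$ as two more vertices, and row $x$ together with column $x$ as one \textit{double} vertex, for each $x\in[2,n]$. A cell becomes an undirected edge, so reversals have no effect. Two double vertices are joined by at most four edges, a double and a single vertex by at most two, and two single vertices by at most one. Each double vertex has at most one loop. Every transversal has degree $2$ at its double vertices and degree $1$ at its single vertices. Discard the cells that lie in no transversal.

We split the double vertices one at a time. For a double vertex $x$, form a bipartite multigraph with the transversals on one side and the neighbors of $x$ on the other, counting the loop as a neighbor. Each end of an edge at $x$ gives one edge of this multigraph. The edges of a bipartite multigraph can be divided into two classes whose degrees differ by at most one at every vertex \cite{deWerra}. Replace $x$ by two single vertices, one for each class. Every transversal through $x$ then has degree $1$ at both, the loop becomes an edge between them, and the multiplicity bounds above still hold. We end with $s$ disjoint matchings in $K_{2n+1}$.

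Color these matchings in the following order: the early ones by increasing size, the late ones by increasing size, and the right ones by decreasing size. The matchings covering any given vertex are consecutive in this order.
\end{proof}

A \textit{run} is a pair $\run{c}{c'}$ of integers of the same parity with $1\le c<c'<n$. Its \textit{interior} is $[c+1,c'-1]$. A set of runs with disjoint interiors defines a \textit{profile} $\alpha$ on $[1,n-1]$. In the interior of $\run{c}{c'}$ the values of $\alpha$ are $0,2,0,\ldots,2,0$, and outside the interiors $\alpha(t)=1$. Thus each run lowers $\sum_t\alpha(t)$ by one. Let $\varphi_e(k)$ be the length of the real interval $(e/2,e]\cap(0,k]$.

\begin{lemma}\label{lRuns}
Suppose that every run $\run{c}{c'}$ of a profile $\alpha$ has $c$ even or $c'\le 2c+2$. Then an ordinary $n\times n$ array contains pairwise disjoint transversals, $\alpha(t)$ of them on $[1,t]^2$ for each $t$, with the following properties.
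\begin{description}
\item{(a)} A size $t$ outside the interiors uses the cells with $x+y=t+1$. The sizes in the interior of $\run{c}{c'}$ use only cells with $c+2\le x+y\le c'$.
\item{(b)} If $c$ is even, the cells with $x+y=c+2$ and $x$ even are unused. So are the cells with $x+y=c'$ and $x$ odd.
\item{(c)} Each end $e\in\{c,c'\}$ of a run with $c'\ge c+4$ has a set of unused cells with $c+2\le x+y\le c'$, at most one in each row, of which at least $\varphi_e(k)-2$ lie in $[1,k]^2$, for every $k$. These sets are pairwise disjoint.
\end{description}
\end{lemma}
\begin{proof}
The ranges of $x+y$ in (a) are disjoint, so each run can be treated separately. The \textit{block} $(i,j)$ is $\{2i-1,2i\}\times\{2j-1,2j\}$.

Let $c$ be even. The two transversals of size $2k$ take, respectively, the diagonals and the antidiagonals of the blocks with $i+j=k+1$. This gives (a) and (b). By (b), each block with $i+j=c/2+1$ or $i+j=c'/2+1$ contains an unused cell.

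Let $c$ be odd and $c'\ge c+4$. The sizes are $2k+1$ for $k_1\le k\le k_2$, where $k_1=(c+1)/2$ and $k_2=(c'-3)/2<2k_1$. No block with $i+j\le k_2+2$ has both $i>k_1$ and $j>k_1$. The \textit{outer half} of such a block is its first row if $i>k_1$, its first column if $j>k_1$, and its antidiagonal otherwise. The \textit{inner half} is the rest of the block, except that for $i+j=k_1+1$ it is the antidiagonal.

Give size $2k+1$ the inner halves of the blocks with $i+j=k+1$ and the outer halves of those with $i+j=k+2$. For $i\le k_1$, each of the two halves in block row $i$ has one cell in each row. For $k_1<i\le k$, one half fills row $2i-1$ and the other fills row $2i$. For $i=k+1$, the only half fills row $2k+1$. The columns behave in the same way. So we have two cells in every row and column of $[1,2k+1]^2$, and they split into two transversals. All these cells satisfy (a). Each block with $i+j=k_1+1$ or $i+j=k_2+2$ contains an unused cell with $c+2\le x+y\le c'$.

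In both cases, an end $e$ has one unused cell in every block with $i+j=\sigma$, where $e/2\le\sigma\le(e+3)/2$. At least $\min\{\sigma-1,\,2\lfloor k/2\rfloor-\sigma+1\}$ of these blocks lie in $[1,k]^2$, which gives (c).
\end{proof}

The second packing lemma concerns a linearly ordered set of \textit{lines}. A \textit{task} consists of $Q$ lines, an integer $\gamma\ge0$ and a set of $Q$ \textit{heights} from $[1,Q+\gamma]$. At one of its lines $y$, the \textit{label} of the task is the number of its lines from $y$ onwards, and its \textit{ceiling} is the label plus $\gamma$. A line may also carry a \textit{reservation}. This is a height together with a positive integer label, and its ceiling is that height.

\begin{lemma}\label{lScan}
Suppose that at every line the labels are distinct and the ceilings increase strictly with the labels. Then every task can match its lines with its heights so that it never exceeds its ceiling, and no height is used or reserved twice at one line. The heights of a task need not be known before its first line is reached.
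\end{lemma}
\begin{proof}
Process the lines in order. At each line, process the tasks and the reservation in order of increasing label. A task takes its largest remaining height that has not yet been taken at this line. Such a height exists, since a task with label $Q$ has $Q$ remaining heights and fewer than $Q$ predecessors.

By induction, no remaining height of a task exceeds its ceiling. Indeed, its predecessors have smaller ceilings, so the height equal to its own ceiling is still free. If that height remains, the task takes it, and so the bound holds at its next line. A reserved height is free at its turn for the same reason.
\end{proof}

\section{Lower bounds}

Throughout this section $n$ is large, $T=2^\tau$, and $2T\le n<4T$. We assume that $n\ge3T$ or $n\le3T-C_1\tau$, where $C_1$ is a sufficiently large absolute constant.

Choose the odd integer $s$ for which $q_0=\tau-2s-1$ lies in $[6,9]$. Put $H=2^{2s+1}$ and $\ell=s+1$. Let $c_0$ be the largest multiple of $6$ with $c_0\le H-2\ell-120$. Define
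\[
m=c_2=4c_0-6,\qquad c_i=2^ic_0\quad(1\le i\le q_0,\ i\ne2),\qquad E=(m-\ell,m].
\]
So $\ell$ is even and $m$ is divisible by $6$. If $n<3T$, put $q=q_0$. Otherwise put $q=q_0+1$ and $c_q=3c_{q_0}/2$. Since $T-O(\tau)\le c_{q_0}\le T-120$, our assumption gives
\begin{equation}\label{eRange}
2c_q+4\le n\le 3c_q.
\end{equation}

The list $2,4,8,\ldots,H/2,c_0,c_1,\ldots,c_q$ consists of $R=2s+q+1$ even numbers. We have $R=\tau$ if $n<3T$ and $R=\tau+1$ otherwise, so
\begin{equation}\label{eR}
R=D(2n+1)-3.
\end{equation}
Append the numbers $n-e$ for all $e$ in the list, in increasing order. If $n$ is odd and $q$ is even, replace $n-c_q$ by $n-c_q+1$. Pairing consecutive members gives $R$ runs
\[
\run{2}{4},\ \run{8}{16},\ \ldots,\ \run{H/4}{H/2},\ \run{c_0}{c_1},\ \run{m}{c_3},\ \ldots,\ \run{n-4}{n-2}.
\]
Let $\alpha$ be their profile. Both $\alpha(t)$ and its mirror image $\alpha(n-t)$ have the runs $\run{n-c_5}{n-c_4}$ and $\run{n-c_3}{n-m}$. Deleting these two runs from $\alpha$ gives a profile $\alpha_L$. Deleting them from the mirror image and adding the run $\run{n-m+\ell-1}{n-m+\ell+1}$ gives a profile $\alpha_R$. By \eqref{eRange}, Lemma \ref{lRuns} applies to both.

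For either profile, the \textit{pool} is the union of the sets in Lemma \ref{lRuns}(c) for the $q+2\le12$ consecutive ends starting with $c_0$. By \eqref{eRange}, the real intervals $(e/2,e]$ for these ends cover $(c_0/2,n/2]$, apart from gaps of total length at most $7$. Hence, for $H/2<k\le n/2$, the number of pool cells in $[1,k]^2$ is at least
\begin{equation}\label{ePool}
k-c_0/2-31\ \ge\ k-H/2+\ell+29.
\end{equation}

We construct the right transversals first, and then adapt the method to the early and late ones.

\begin{lemma}\label{lRight}
There are pairwise disjoint right transversals, $\alpha_R(t)+\one_{2\le t\le n-2}$ of each size $t<n$, all of whose cells satisfy $x+y\ge n+2$. They use no $A$-cell with $x+y=n+4$ or $x+y=n+m-\ell+1$.
\end{lemma}
\begin{proof}
In this proof we renumber rows and columns by $x\mapsto n+1-x$. We thus need transversals of the squares $[1,t]^2$ with $x+y\le n$ that avoid the $A$-cells with $x+y\in\{n-2,\,n-m+\ell+1\}$.

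The transversals of the \textit{first kind} are those of Lemma \ref{lRuns} for $\alpha_R$, placed in layer $A$. They avoid the two forbidden sums. We add one transversal $F_t$ of the \textit{second kind} for each $t\in[2,n-2]$. It has a \textit{core} $[1,k]$, where $k=\lceil t/2\rceil$ unless stated otherwise. For odd $t$ it needs one \textit{special} cell in $[1,k]^2$. The special cells are assigned as follows.
\begin{description}
\item{(S1)} $F_3$ gets the $A$-cell $(2,2)$.
\item{(S2)} Let $h\in\{8,32,\ldots,H/4\}$ and let $k\in(h/2,h]$ be odd. One transversal of the first kind and size $2k$ contains $(k,k)$ and $(k+1,k+1)$. Replace these two cells in it by the $B$-cells $(k,k+1)$ and $(k+1,k)$. Give $(k,k)$ to $F_{2k-1}$ and $(k+1,k+1)$ to $F_{2k+1}$. Enlarge the core of $F_{2k}$ to $[1,k+1]$, and give it two special cells, the $A$-cells $(h+1-k,k+1)$ and $(k+1,h+1-k)$.
\item{(S3)} Let $h\in\{2,8,\ldots,H/4\}$ and let $y\in(h,2h]$ be odd. Give the $A$-cell $(2h-y,y)$ to $F_{2y-1}$ and the $A$-cell $(y,2h-y)$ to $F_{2y+1}$.
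\item{(S4)} For odd $t>H$, in increasing order, give $F_t$ an unused pool cell in the square of its core.
\end{description}
Rules (S1)--(S3) serve every odd $t<H$, and their cells are available by Lemma \ref{lRuns}(b). Rule (S4) can be carried out by \eqref{ePool}, as it needs only $k-H/2$ cells for the cores up to $[1,k]$. No special cell has a forbidden sum or a sum above $n$.

We complete $F_t$ in layer $B$ by two tasks. The lines of its \textit{upper task} are the columns in $(k,t]$, where $[1,k]$ is its core. The heights are the rows of the core that its special cells miss. In every case there are $t-k$ heights, and none exceeds $t-k+1$, so we can take $\gamma=1$. The \textit{lower task} is defined in the same way with rows and columns interchanged.

At line $y$ the label of a task of $F_t$ is $t-y+1$. So Lemma \ref{lScan} applies to the upper tasks and, separately, to the lower tasks. They use cells above and below the diagonal, respectively, with $x+y\le t+2\le n$.

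It remains to check that the tasks avoid the $B$-cells used in (S2). Only $F_t$ with $t\le2k-1$ has a task containing line $k+1$. Among these, only $F_{2k-1}$ has $k$ in its core, and its special cell is $(k,k)$. So no task uses $(k,k+1)$ or $(k+1,k)$.
\end{proof}

We return to the original numbering. The \textit{height} of a row other than $w$ is its position in the sequence $2,3,\ldots,m,w',m+1,\ldots,n$:
\[
\hgt(x)=x-1\ \ (2\le x\le m),\qquad \hgt(w')=m,\qquad \hgt(x)=x\ \ (x>m).
\]
The rows of a late transversal of size $t$ are exactly those of height at most $t$.

\begin{lemma}\label{lLeft}
Reverse the $A$-cells $(y,m+3-y)$ for the odd $y\in E$. Then there are pairwise disjoint transversals as follows: for each $t<n$, there are $\alpha_L(t)+\one_{2\le t\le n-2,\ t\ne n-m-1}$ of size $t$, early if $t\le m$ and late otherwise, and in addition there are two late ones of size $m$.

In row $w$ they use exactly the $A$-cells in the columns $[1,m]$ and the $B$-cells in the columns $[2,m-\ell]$. All their other cells satisfy $\hgt(x)+y\le n$.
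\end{lemma}
\begin{proof}
\textit{Step 1: the first kind.} Take the transversals of Lemma \ref{lRuns} for $\alpha_L$ in layer $A$. For those of size at most $m$, read row $1$ as $w$; they are early. For those of size at least $m$, read the row index as a height; they are late. The transversal of size $m$ is thus used in both ways, which gives the first additional one. Outside row $w$, the early cells have $\hgt(x)+y\le m$, while the late cells have $\hgt(x)+y\ge m+1$. So they are disjoint.

\textit{Step 2: the second additional transversal.} Put $p=c_1-1=m/2+2$. The late transversal $Z$ of size $m$ consists of
\begin{itemize}
\item the $A$-cells $(w',2)$, $(2,c_0)$ and $(p,1)$;
\item the cells $(m+3-y,y)$ for $y\in[p,m]$, taken in layer $B$ if $y\notin E$ and in layer $A$ if $y\in E$, where for odd $y\in E$ we use the reversed cell;
\item the $B$-cells of the decreasing bijection from the rows $(p,m]$ to the columns $[3,p-1]\setminus\{c_0\}$.
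\end{itemize}
The cells in the last group have $x+y\in\{m+3,m+4\}$. All $\ell+3$ of the $A$-cells are available by Lemma \ref{lRuns}(b). For $(2,c_0)$ and $(p,1)$ we use the run $\run{c_0}{c_1}$. The others, before reversal, have even height and satisfy $\hgt(x)+y=m+2$, so we use the run $\run{m}{c_3}$.

\textit{Step 3: cores and special cells.} We construct $F_t$ for $t\in[2,n-2]\setminus\{n-m-1\}$, early for $t\le m$ and late for $t>m$.

For $m<t\le2m-2$, put $k=\lfloor t/2\rfloor+1$. The core has rows $[2,k]$ and columns $[1,k]$, and $F_t$ needs one special cell if $t$ is even and none if $t$ is odd. For all other $t$, the cores and the numbers of special cells are as in Lemma \ref{lRight}. Here row $1$ of the core is $w$ if $t\le m$, and the rows of the core are read as heights if $t\ge2m-1$.

Apply (S1)--(S3), with one exception. The cell $(w,2h-1)$ is not given to $F_{4h-3}$, and a substitute is chosen in Step 5.

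The remaining special cells are taken from the pool, in order of increasing $k$, within the rows $[2,k]$ and the columns $[1,k]$. At most $k-H/2+1$ are needed up to a given $k$. Compared with \eqref{ePool}, we lose at most one cell per end by reading rows as heights, at most one per end in the rows $w$ and $w'$, and $\ell+3$ cells to $Z$. This leaves at least $k-H/2+2$, which is enough.

\textit{Step 4: row $w$.} In the columns $[1,m]$, the first kind leaves exactly $s+1=\ell$ of the $A$-cells of row $w$ unused. They lie in the columns $2h-1$ for $h\in\{2,8,\ldots,H/4\}$, and in column $c_1-1$. Together with the $B$-cells $(w,y)$, $y\in[2,m-\ell]$, this makes $m-1$ cells. Give them to $F_2,\ldots,F_m$ in nondecreasing order of column, and let $y_t$ be the column given to $F_t$.

Then $y_m=m-\ell$, and $y_{t+1}-y_t\in\{0,1\}$. Also $y_2=2$, $y_3=3$, $y_t=t-1$ for $4\le t\le16$, and $t-2-\log_4t\le y_t\le t$ in general. So $y_t$ is a column of $F_t$ outside its core.

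\textit{Step 5: the upper tasks.} The lines of the upper task of $F_t$ are its unused columns outside the core. Its heights are the values of $\hgt$ on the unused rows of its core. Their numbers agree, and we can take $\gamma=1$.

At column $y$, a late task has label $t-y+1$, and an early task has label $t-y+1-\one_{y<y_t}$. Two early labels could coincide only if $y_t<y<y_{t+1}$ for some $t$, which is impossible. Early labels are at most $m-y+1$, and at most $m-y$ if $y\le m-\ell$. Late labels are at least $m-y+2$. For $y\in[p,m-\ell]$, we reserve the cell of $Z$, which has height $m-y+2$, and give it the label $m-y+1$. Now Lemma \ref{lScan} applies.

Consider a column $y=2h-1$ from Step 3. Only the $y-1$ transversals $F_y,\ldots,F_{2y-2}$ can use it as a line, and two of them have $y_t=y$. So after this line is processed, one of the $y-2$ $B$-cells $(x,y)$ with $2\le x<y$ is unused. It becomes the special cell of $F_{2y-1}=F_{4h-3}$, whose task starts later.

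\textit{Step 6: the lower tasks.} The lines are the rows, ordered by height. The lower task of $F_t$ has as lines its rows outside the core, and as heights the unused columns of its core. For $m<t\le 2m-2$, the row $w'$ is one of these lines. Again the numbers agree and $\gamma=1$ is allowed. We take $\gamma=2$ for $m<t<n-m-1$, and $\gamma=1$ otherwise. There are three kinds of lines.
\begin{itemize}
\item At a row $x\le m$, the early labels are $t-x+1\le m-x+1$, and the late labels are $t-x+2\ge m-x+3$. If $x>p$, we reserve the cell of $Z$ with the label $m-x+2$. Its height is $m-x+3$ or $m-x+4$. This is above all early ceilings and below all late ceilings.
\item At row $w'$, the labels are $t-m+1\ge2$. We reserve height $1$ with label $1$, since layer $B$ has no cell $(w',1)$.
\item At a row $x>m$, the labels are $t-x+1$. The ceilings increase strictly, because the size $n-m-1$ is absent.
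\end{itemize}
So Lemma \ref{lScan} applies again.

The upper tasks use cells $(x,y)$ with $2\le x<y$, or with $x=w'$ and $y>m$. The lower tasks use cells with $y<x$, or with $x=w'$ and $y\le m$. Hence they do not collide. They avoid the $B$-cells of (S2) as in Lemma \ref{lRight}. Their ceilings give $\hgt(x)+y\le t+1+\gamma\le n$. The special cells, the cells of $Z$ and the cells of the first kind outside row $w$ also satisfy $\hgt(x)+y\le n$.
\end{proof}

The cells of Lemma \ref{lLeft} in the rows $[2,n]$ satisfy $x+y\le n+1$. So the families of Lemmas \ref{lRight} and \ref{lLeft} are disjoint. It remains to use the rest of the array.

\begin{lemma}\label{lFull}
After further reversals of unused cells, the families of Lemmas \ref{lRight} and \ref{lLeft} can be extended by $R+1$ late transversals of size $n$. The total number of transversals is then $4n-3-R$.
\end{lemma}
\begin{proof}
Write $x^*=n+1-x$ and
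\[
S=\sum_{t=1}^{n-1}\bigl(\alpha(t)+\one_{2\le t\le n-2}\bigr)=2n-4-R.
\]
The two families have $S+3$ and $S+1$ members. Adding $R+1$ gives $4n-3-R$.

Let $\rho(x)$ be the sum of $1-\alpha(i)$ over those $i\ge x$ that lie in the interior of $\run{m}{c_3}$ or $\run{c_4}{c_5}$. Then $0\le\rho(x)\le2$. Moreover $\rho(x)=2$ for $x\le m+1$, and $\rho(x)=0$ for $x\ge c_5$.

Let $\nu(x)$ be the number of transversals constructed so far that meet column $x$. Had we used the profile $\alpha$ and its mirror image, with no added or omitted sizes, this number would be $S$ for every $x$. Accounting for the changes gives
\[
\nu(x)=S+(2-\rho(x^*))+(2-\rho(x))+2\cdot\one_{x\le m}-\one_{x^*>m+1}-\one_{x>m-\ell}.
\]
Therefore
\begin{equation}\label{eTarget}
\nu(x)+R+1=\begin{cases}
2n, & \text{if } x\le m-\ell,\\
2n-1, & \text{if } x\in E,\\
2n-1-\rho(x)-\rho(x^*), & \text{if } x>m \text{ and } x^*>m+1,\\
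2n-2, & \text{if } x^*\le m+1.
\end{cases}
\end{equation}
We adjust the array so that column $x$, and row $x$ for $x\ge2$, contain exactly this number of cells.

Start from the array without any reversals, and delete the unused cells of row $w$. Now every row other than $w$ has $2n-1$ cells. Column $1$ and the columns in $E$ have $2n$ cells, the columns in $[2,m-\ell]$ have $2n+1$, and the others have $2n-1$.

For $x\in[2,m+1]$, put $\hat x=n+4-x$ if $x\equiv1\pmod3$, and $\hat x=x^*$ otherwise. Since $3$ divides $m$, the map $x\mapsto\hat x$ is a bijection onto $(n-m,n]$. We make four changes.
\begin{enumerate}
\item For $x\in[2,m-\ell]$, reverse the $A$-cell $(\hat x,x)$ and delete both cells $(w',\hat x)$.
\item For $x\in E$, delete the $A$-cells $(\hat x,x)$ and $(w',\hat x)$.
\item For $x=m+1$, delete the $A$-cells $(\hat x,x)$, $(x,\hat x)$, $(x^*,x)$ and $(x,x^*)$.
\item For $m+1<x\le c_5$, delete $\rho(x)$ copies of each of $(x,x^*)$ and $(x^*,x)$.
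\end{enumerate}
All these cells have $\hgt(x)+y>n$, so the family of Lemma \ref{lLeft} does not use them. Each lies in row $w'$, or has sum $n+1$, or is an $A$-cell with sum $n+4$. So the family of Lemma \ref{lRight} does not use them either. After the changes, all columns and the rows $[2,n]$ have the numbers of cells given in \eqref{eTarget}.

We must still make the reversals required by Lemma \ref{lLeft}. For odd $y\in E$, put $x=m+3-y$ and $y'=2m-\ell-y$, and reverse the three $A$-cells
\[
(y,x),\qquad (x,n+4-x),\qquad (n+4-x,y').
\]
Here $4\le x\le\ell+2$. The last two cells have sums $n+4$ and $n+m-\ell+1$, so they are unused, and they were not touched above. Viewed as arcs, the three cells form a path from $y$ to $y'$. Since $m$ and $\ell$ are even, $y\mapsto y'$ permutes the odd members of $E$. So the paths together form closed walks, and reversing them changes the number of cells in no row or column.

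Finally, row $w'$ has $2n-1-2(m-\ell-1)-\ell=2n-(2m-\ell-1)$ cells. There are $2m-\ell-1$ early transversals, one for each remaining cell of row $w$. Hence $\nu(1)-(2m-\ell-1)$ transversals meet row $w'$, and by \eqref{eTarget} this row has $R+1$ unused cells.

So the unused cells form an $(R+1)$-regular bipartite multigraph between the rows $\{w'\}\cup[2,n]$ and the columns $[1,n]$. By K\"onig's theorem \cite{Konig}, it splits into $R+1$ transversals.
\end{proof}

For $N=2n+1$, equation \eqref{eR} gives $4n-3-R=W^*(N)$. Put $j=\tau+1$. Lemmas \ref{lReduction} and \ref{lFull}, with the upper bound of Theorem \ref{tLin}, yield the following result.

\begin{theorem}\label{tLower}
There is an absolute constant $C$ with the following property. If $j$ is large, $N$ is odd, $2^{j+1}<N<2^{j+2}$, and $N<3\cdot2^j-Cj$ or $N>3\cdot2^j$, then $M(N)=W^*(N)$.
\end{theorem}

\section{Upper bounds}

Let $\mathcal T(u)=\sum_{i\ge0}2^{-i}\dist(2^iu,\mathbb Z)$ be the Takagi function. Put $V(x)=\frac N2\mathcal T(x/N)$, and write $\Delta_bf(x)=2f(x)-f(x-b)-f(x+b)$. The next lemma collects Lemmas 2.1, 3.1, 3.2 and Theorem 3.4 of \cite{Lin}.

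\begin{lemma}\label{lLin}
Consider an interval $t$-coloring of a graph on $N$ vertices, none of them isolated. There are increasing chains of vertex sets $(A_x)$ and $(B_x)$, $0\le x\le N$, and integers $b_x$, such that
\[
B_x\subseteq A_x,\qquad |A_x|=x+b_x,\qquad |B_x|=x-b_x,\qquad |b_{x+1}-b_x|\le1,
\]
and $1\le b_x\le\min\{x,N-x\}$ for $0<x<N$. Each color has a \textit{coordinate} in $[1,N-1]$, nondecreasing in the color. A color with coordinate $x$ is a perfect matching on $A_x\setminus B_x$.

Let $\lambda_x$ be the number of colors with coordinate $x$. Define $U$ by $U(0)=U(N)=0$ and $\Delta_1U(x)=2-\lambda_x$. Then
\[
U(1)+U(N-1)=2N-2-t,\qquad \Delta_{b_x}U(x)\ge b_x,\qquad U(x)\ge V(x).
\]
Moreover, for $0\le b\le N/2$,
\[
b-\Delta_bV(x)\ \ge\ \sum_{i\ge0}\bigl(\dist(b,2^{-i}N\mathbb Z)-\dist(x,2^{-i}N\mathbb Z)\bigr)_+.
\]
\end{lemma}

For the rest of this section, $j$ is large, $K=2^j$, and $N=2n+1=3K-r$ with $1\le r\le j/200$. We suppose that some graph on $N$ vertices has an interval coloring with $W^*(N)=2N-j-4$ colors, and we derive a contradiction. The graph has no isolated vertex, since $W^*(N-1)<W^*(N)$. So Lemma \ref{lLin} applies, with $U(1)+U(N-1)=j+2$.

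\begin{lemma}\label{lNarrow}
If $K/j\le x\le2K$, then $b_x>j/5$.
\end{lemma}
\begin{proof}
The colors with coordinate at most $x$ form an interval coloring of a graph on $A_x$. The other colors, after a shift, form one on the complement of $B_x$. By Theorem \ref{tLin},
\[
2N-j-4\le W^*(x+b_x)+W^*(N-x+b_x)\le 2N+4b_x-4-\log_2x-\log_2(N-x).
\]
As $N-x\ge K/2$, this gives $4b_x\ge j-\log_2j-1$.
\end{proof}

\begin{lemma}\label{lWide}
We have $b_K=b_{N-K}=K$.
\end{lemma}
\begin{proof}
The statements of Lemma \ref{lLin} are symmetric under $x\mapsto N-x$, so it suffices to treat $b_K$. Put $\theta=N/(3K)$ and $\psi=U-V\ge0$. For $a\le j$, let $d_a(u)=\dist(u,3\theta2^a\mathbb Z)$. Lemma \ref{lLin} gives
\begin{equation}\label{eLoss}
2\psi(x)\ge\psi(x-b_x)+\psi(x+b_x)+\Lambda(x),\qquad \Lambda(x)=\sum_{a\le j}\bigl(d_a(b_x)-d_a(x)\bigr)_+.
\end{equation}

We first bound $\psi(1)$. Put $u=2K/N$ and $\varepsilon=u-2/3=(1-\theta)u$. The definition of $\mathcal T$ gives $N\mathcal T(1/N)=j+1+\mathcal T(u)/u$. Grouping its terms in pairs, we get $\mathcal T(u)=\sum_{i\ge0}4^{-i}\beta(4^iu)$, where $\beta\ge0$ has period $1$ and equals $1/2$ between $1/4$ and $3/4$. Since $4^iu\equiv2/3+4^i\varepsilon\pmod1$, every term with $4^i\varepsilon\le1/12$ equals $4^{-i}/2$. Hence $\mathcal T(u)\ge2/3-8\varepsilon$, and
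\[
\psi(1)\le\psi(1)+\psi(N-1)=1-\mathcal T(u)/u\le9(1-\theta).
\]

Suppose that $b_K<K$. Let $x=2^i\le K$ be the least power of two with $b_x<x$. Put $b=b_x$ and
\[
\eta=(1-\theta)x=\frac{rx}{3K}\le\frac j{600}.
\]
Applying \eqref{eLoss} at $1,2,4,\ldots,x/2$ gives $\psi(x)\le x\psi(1)\le9\eta$. Applying it at $x$ and at $x\pm b$ then gives
\begin{equation}\label{eSmall}
\Lambda(x)\le18\eta,\qquad\Lambda(x\pm b)\le36\eta.
\end{equation}
Note also that $\eta\ge1/120$ implies $x\ge5K/j$.

Choose $a<i$ with $2^a\le b<2^{a+1}$. Since $3$ does not divide $2^{i-a}$, we have $d_a(\theta x)=\theta2^a$, and so $d_a(x)\le\theta2^a+\eta$. Also $d_a(b)=\min\{b,3\theta2^a-b\}$. Therefore
\[
18\eta\ge d_a(b)-d_a(x)\ge\min\{b-2^a,\,2^{a+1}-b\}-2\eta.
\]
So $|b-2^k|\le20\eta$ for some $k\in[0,i]$. We consider two cases.

\begin{description}
\item{Case 1:} $k=i$. Then $1\le x-b\le20\eta$, so $x\ge5K/j$. Take any $a<i$ with $i-a$ odd and $2^a\ge j$. Then $\theta x\equiv2\theta2^a\pmod{3\theta2^a}$, so $d_a$ has slope $-1$ within distance $\theta2^{a-1}$ of $\theta x$. Both $x$ and $b$ lie within $20\eta<\theta2^{a-1}$ of $\theta x$. Thus $d_a(b)-d_a(x)=x-b\ge1$. There are $j/2-O(\log j)$ such values of $a$, which contradicts $\Lambda(x)\le18\eta\le0.03j$.

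\item{Case 2:} $k<i$. One of the numbers $x\pm2^k$ is divisible by $3\cdot2^k$. Call it $y_0$, and let $y=x\pm b$ with the same sign. Then $|y-y_0|\le20\eta$ and $y_0-\theta y_0\le2\eta$, so $d_k(y)\le22\eta$. Furthermore $b_y\le2b\le2^{k+1}+40\eta$, and hence
\[
d_k(b_y)\ge\min\{b_y,\,3\theta2^k-b_y\}\ge\min\{b_y,\,b-62\eta\}.
\]
With \eqref{eSmall}, this gives $1\le\min\{b_x,b_y\}\le120\eta\le j/5$. In particular $x\ge5K/j$, and so both $x$ and $y$ lie between $K/j$ and $2K$. This contradicts Lemma \ref{lNarrow}.\qedhere
\end{description}
\end{proof}

The last step uses the fact that $N$ is odd.

\begin{theorem}\label{tUpper}
If $j$ is large, $N$ is odd and $3\cdot2^j-j/200\le N<3\cdot2^j$, then $M(N)=W^*(N)-1$.
\end{theorem}
\begin{proof}
By Theorem \ref{tLin}, it suffices to refute the supposition above. Lemma \ref{lWide} gives $b_x=b_{N-x}=x$ for all $x\le K$. Put $Y(x)=U(x)+U(N-x)$. Lemma \ref{lLin} gives $Y(2x)\le2Y(x)-2x$ for $x\le K$, and $Y(1)=j+2$. Hence
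\begin{equation}\label{eY}
Y(K)\le K(j+2)-jK=2K.
\end{equation}

Let $x_0=n-K$ and $x\in(x_0,K]$. Then $|A_x|=2x$. Since $x+n\ge N-K$, we also have $|B_{x+n}|=2(x+n)-N=2x-1$. So some vertex lies in $A_x\setminus B_{x+n}$. It meets every color whose coordinate lies in $[x,x+n]$, and its degree is at most $2n$. Therefore
\[
\bigl(U(x)-U(x-1)\bigr)-\bigl(U(x+n+1)-U(x+n)\bigr)=\sum_{y=x}^{x+n}(2-\lambda_y)\ge2.
\]
We have $x_0+n+1=N-K$ and $K+n+1=N-x_0$. So summing over $x\in(x_0,K]$ gives $Y(K)\ge Y(x_0)+2(K-x_0)$.

Now $1/8<x_0/N<1/4$. For $u$ in this range, the first three terms of the series give $\mathcal T(u)\ge u+1/4$. Hence $Y(x_0)\ge N\mathcal T(x_0/N)\ge x_0+N/4>2x_0$. Thus $Y(K)>2K$, contrary to \eqref{eY}.
\end{proof}

\section{Exact values and the remaining orders}

Theorems \ref{tLower} and \ref{tUpper} together prove Theorem \ref{tMain}. Table \ref{tableAll} combines them with Theorem \ref{tLin}.

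\begin{table}[h]
\centering
\begin{tabular}{l|c|c}
range of $N$ & $M(N)$, $N$ even & $M(N)$, $N$ odd\\ \hline\hline
$2^{j+1}<N<3\cdot2^j-Cj$ & $2N-j-4$ & $2N-j-4$\\
$3\cdot2^j-Cj\le N<3\cdot2^j-j/200$ & $2N-j-4$ & $2N-j-4$ or $2N-j-5$\\
$3\cdot2^j-j/200\le N\le3\cdot2^j$ & $2N-j-4$ & $2N-j-5$\\
$3\cdot2^j<N<2^{j+2}$ & $2N-j-5$ & $2N-j-5$\\
$N=2^{j+2}$ & $2N-j-4$ & ---
\end{tabular}
\caption{The values of $M(N)$ for $j\ge j_0$. The even orders are due to Lin. The odd orders are given by Theorem \ref{tMain}.}
\label{tableAll}
\end{table}

\begin{corollary}
The number of orders $N\le X$ with $M(N)<W^*(N)$ is $\Theta(\log^2X)$. In particular, the bound $W(G)\le W^*(|V(G)|)$ is attained at almost all odd orders, but not at all large ones.
\end{corollary}
\begin{proof}
For $j\ge j_0$, the number of such orders in $(2^{j+1},2^{j+2}]$ lies between $j/400-1$ and $Cj$. It remains to sum over $j$.
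\end{proof}

These results stop short of a formula for every $N$. We have not decided between the two possible values for the odd orders in the second row of Table \ref{tableAll}, or for the finitely many orders with $j<j_0$ that Lin's results do not cover. At most $O(\log^2X)$ orders up to $X$ remain open. We have not tried to optimize the constants $C$ and $1/200$.

\end{document}
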